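\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cE{\mathcal E}
\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\Nef{{\rm Nef}}\def\Re{{\rm Re}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\bigskip}

\begin{document}
\title{The twisted pseudo-effective cones of a non-K\"ahlerian surface and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the positive cone and the pseudo-effective cone of a non-K\"ahlerian compact surface with coefficients in any non-trivial flat real line bundle $L_a$, $a\in H^1(X,\R)$. The case of trivial coefficients is due to Buchdahl and Teleman. There are two applications:
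\begin{enumerate}
\item We find the Lee classes and the cohomology classes of all locally conformally K\"ahler metrics on Kato surfaces.
\item We prove a conjecture of Apostolov--Bailey--Dloussky on bi-Hermitian surfaces, and obtain bi-Hermitian structures on intermediate Kato surfaces.
\end{enumerate}
The proofs treat elliptic, Hopf, Inoue and Kato surfaces and their blow-ups. By the recent solution of the global spherical shell conjecture, there are no other cases.
\end{abstract}

\section{Introduction}

Let $X$ be a compact complex surface with $b_1(X)$ odd. Teleman \cite[Corollary 3.8]{Te2} showed that its pseudo-effective cone is generated by the negative curves and the class $\gamma_0$ of an exact positive current. He deduced this from Buchdahl's description \cite{Bu} of the positive cone, that is, of the classes of Gauduchon metrics. The untwisted positive currents themselves were studied in \cite{HL,To,CT}.

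Each $a\in H^1(X,\R)$ defines a flat real line bundle $L_a$, and both cones make sense with coefficients in $L_a$. This leads to the following problem.

\medskip
{\it Determine the positive cone and the pseudo-effective cone of $X$ for every twist $a$.}
\medskip

Buchdahl and Teleman treated $a=0$, and we settle all other values. The answer involves an explicit set $\Lambda(X)\subset H^1(X,\R)$, which is an open half-space, an open half-line or a point. For $a\notin\Lambda(X)$, $a\neq0$, the positive cone is empty. For $a\in\Lambda(X)$ it is defined by finitely many {\it linear} inequalities: one for each rational curve, and one more if the minimal model is an Inoue surface (Theorem \ref{ample}). The pseudo-effective cone is the sum of the cone of curves and an explicit second cone (Theorem \ref{psef}). We describe it together with its boundary, since it need not be closed.

These results solve two further problems.
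\begin{enumerate}
\item {\it Which locally conformally K\"ahler (lcK) metrics does a Kato surface carry?}

An lcK metric with Lee class $-a$ is a K\"ahler form with values in $L_a$. Brunella \cite{Br} constructed such forms on Kato surfaces for all sufficiently large twists. Apostolov and Dloussky \cite{AD2} showed that the Lee classes of {\it taming} locally conformally symplectic forms fill a half-line, and gave an explicit bound for its endpoint. They asked whether the bound is sharp and whether all these classes come from lcK metrics. Both answers are affirmative. Theorem \ref{ample} also solves, for surfaces, the problem of Ornea--Verbitsky \cite[Problem 1.2]{OV} of describing the lcK cone.

\item {\it Which class VII surfaces carry a second complex structure $J_-$, everywhere different from the given one, forming a bi-Hermitian pair with it?}

Apostolov, Bailey and Dloussky \cite{ABD} produced such structures from lcK metrics and conjectured a converse. We prove the converse. We also show that some intermediate Kato surfaces are bi-Hermitian, which answers \cite[Question 5.3]{Po}.
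\end{enumerate}

Several ingredients are borrowed. The duality with currents is that of Harvey--Lawson \cite{HL}. The use of automorphic plurisubharmonic (psh) functions as obstructions, and with it the emptiness statement for class VII surfaces, comes from \cite{AD2}. The Lee classes of elliptic, Hopf and Inoue surfaces were known \cite{Ts,GO,Be,AD1}. Gluing potentials on the ball of a Kato surface is Brunella's idea. The main new steps are a second gluing, along level sets of the Green function of Dloussky--Oeljeklaus \cite{DO} (Proposition \ref{ext}), and a support theorem for pluriharmonic currents (Proposition \ref{supp}).

{\it Unlike Teleman's proof, ours uses the classification of surfaces.} We prove the theorems when the minimal model of $X$ is elliptic, Hopf, Inoue (with $b_2=0$) or Kato. This covers every $X$, by Kodaira's classification \cite{BHPV}, the classification for $b_2=0$ \cite{LYZ,Te1}, and the theorem that every minimal class VII surface with $b_2>0$ is a Kato surface. The last result is so far available in preprints \cite{OA,Li}, and is used only at this point.

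\section{A twisted ampleness criterion and positiveness}

\subsection{The criterion}

Let $p:X\to S$ be the contraction onto the minimal model, and put $dd^c=\frac i\pi\partial\bar\partial$. An $L_a$-valued form or current is one on the universal cover satisfying $\gamma^*\eta=e^{a(\gamma)}\eta$ for $\gamma\in\pi_1(X)$. Denote by $A_a^{r,r}$ the space of smooth real $L_a$-valued $(r,r)$-forms, and set
$$\cH_a=\ker(dd^c|_{A_a^{1,1}})/dd^cA_a^{0,0}\ \supset\ H_a=\ker(d|_{A_a^{1,1}})/dd^cA_a^{0,0}.$$
The Bott--Chern space $H_a$ is finite dimensional and can be computed with currents. A $dd^c$-closed $L_{-a}$-valued $(1,1)$-current $T$ defines a linear form $h\mapsto h\cdot T$ on $\cH_a$. The {\it positive cone} $\cH_a^+\subset\cH_a$ consists of the classes of positive definite forms. Thus $\cH_a^+\cap H_a$ is the cone of $L_a$-valued K\"ahler classes.

If $L_a$ is trivial on the normalization of an irreducible curve $C$, for instance if $C$ is rational, integration over $C$ gives closed positive currents with values in $L_{\pm a}$, unique up to positive factors. So the sign of $h\cdot C$ is well defined. The space $H_a(X)$ is the direct sum of $p^*H_a(S)$ and the span of the exceptional curves. These curves are negative definite. Hence an exceptional divisor of degree $\le0$ on each of them is effective, and we can fix an effective exceptional divisor $N_0$ of negative degree on each of them.

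Let $u$ be a smooth function on the universal cover with $u\circ\gamma=u+a(\gamma)$. Then $dd^cu$ is an exact form on $X$. By \cite[Lemma 2.3]{Te2} its Bott--Chern class is $\delta(a)\gamma_0$, where $\delta$ is linear.

An Inoue surface is a quotient of $\{y={\rm Im}\,w>0\}\times\C$ by an affine group \cite{In}. One generator multiplies $w$ by a positive number $\alpha\ne1$. The others translate $w$ by real numbers, which generate a dense subgroup of $\R$. Define $a_0$ by requiring $y^{-1}$ to be a section of $L_{a_0}$. Then
$$\tau=y^{-1}dy\wedge d^cy=dd^c(y\log y)$$
is a closed semi-positive $L_{-a_0}$-valued form.

A Kato surface is either an Enoki surface or {\it hyperbolic} (intermediate or Inoue--Hirzebruch). In the hyperbolic case the universal cover carries a negative psh Green function $G$ with $G\circ g=kG$, where $g$ generates $\pi_1$ and $k>1$; see Section \ref{kato}.

\begin{dt}
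We put
$$\Lambda(X)=\begin{cases}
\{a\mid\delta(a)>0\}&\text{if $S$ is elliptic, Hopf or Enoki,}\\
\{a_0\}&\text{if $S$ is an Inoue surface,}\\
\{a\mid e^{a(g)}<1/k\}&\text{if $S$ is a hyperbolic Kato surface.}
\end{cases}$$
\end{dt}

\begin{thry}\label{ample}
Let $a\neq0$. If $a\notin\Lambda(X)$, then $\cH_a^+$ is empty. If $a\in\Lambda(X)$, a class $h\in\cH_a$ belongs to $\cH_a^+$ if and only if
\begin{enumerate}
\item $h\cdot C>0$ for every rational curve $C\subset X$, and
\item $h\cdot\tau>0$, in case $S$ is an Inoue surface.
\end{enumerate}
\end{thry}

The inequalities are clearly necessary. The proof uses two general lemmas.

\begin{lm}\label{HB}
A class $h$ lies in $\cH_a^+$ if and only if $h\cdot T>0$ for every non-zero positive $dd^c$-closed $L_{-a}$-valued current $T$. In particular, $\cH_a^+$ is empty if $L_{-a}$ has a psh section which is not pluriharmonic.
\end{lm}
\pf Suppose that the affine space of representatives of $h$ misses the open convex cone of positive forms. By Hahn--Banach there is a current $T\ne0$ which is non-negative on the cone and non-positive on the affine space. It is positive and $dd^c$-closed, and $h\cdot T\le0$. The converse is clear. For the last statement take $T=dd^c\varphi$, which pairs to zero with every $h$.
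\qed

\begin{lm}\label{near}
Let $R$ be a curve with rational components and at worst nodes. Let $\theta\in A_a^{1,1}$ have positive integral on each component ($a=0$ is allowed). Then $\theta+dd^c\varphi>0$ near $R$ for some $\varphi\in A_a^{0,0}$.
\end{lm}
\pf On the normalization of $R$ choose $\varphi$ with $\theta+dd^c\varphi>0$. Near a preimage of a node we may add $\varepsilon\chi\log(|z|^2+\varepsilon')$, with $\chi$ a cut-off function, $\varepsilon$ small and $0<\varepsilon'\le1$. This preserves positivity and lowers the value at that point by any prescribed amount. So we may assume that $\varphi$ descends to $R$.

Near a node $\{zw=0\}$ extend it by
$$\varphi(z,0)+\varphi(0,w)-\varphi(0,0)+\Re(\mu z\bar w),$$
where $\mu$ cancels the off-diagonal part of $\theta$ at the node. Extend it elsewhere by a partition of unity. Now $\theta+dd^c\varphi$ is positive at the nodes and on vectors tangent to $R$. Finally add a large multiple of $|s_R|^2$ times a positive section of $L_a$, where $s_R$ is a section defining $R$.
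\qed

Consequently, if $h$ is positive on the components of $R$, then $h\cdot T>0$ for every non-zero $T$ as in Lemma \ref{HB} which is supported on $R$.

\subsection{Elliptic, Hopf and Inoue surfaces}

\begin{lm}\label{pot}
Let $S$ be elliptic or Hopf. If $\delta(a)>0$, then $L_a$ has a smooth strictly psh section on $S$. If $\delta(a)=0$, then $a=[d\xi]$ with $\xi$ pluriharmonic on the universal cover.
\end{lm}
\pf The second statement follows from the definition of $\delta$. By Belgun \cite{Be}, $S$ has a Vaisman metric unless it is finitely covered by a non-diagonal primary Hopf surface.

A Vaisman metric gives a function $u$ on the universal cover such that $du$ descends, $dd^cu\ge0$ has rank one, and $dd^cu+du\wedge d^cu>0$. Write $a=[d(su+\xi)]$ with $s>0$ and $\xi$ pluriharmonic. The form $d\xi\wedge d^c\xi\wedge dd^cu$ is non-negative and exact, hence zero. So $d\xi$ vanishes on $\ker dd^cu$, and
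$$dd^ce^{su+\xi}=e^{su+\xi}\big(s\,dd^cu+d(su+\xi)\wedge d^c(su+\xi)\big)>0.$$

A non-diagonal contraction $(\beta^mz_1+\lambda z_2^m,\beta z_2)$ is conjugate to one with $\lambda$ arbitrarily small. The existence of a strictly psh section of $L_a$ persists under small deformations, so the diagonal case applies. For a finite quotient, average the section.
\qed

Such an $S$ therefore contains no rational curve. If $\delta(a)>0$, pair a current $T$ as in Lemma \ref{HB} with the pull-back of $dd^c$ of the section above. The result is zero, so $T$ is supported on the exceptional curves, and Lemma \ref{near} applies. If $\delta(a)<0$, the bundle $L_{-a}$ has a strictly psh section on $S$. If $\delta(a)=0$ and $a\ne0$, it has the psh section $e^{-\xi}$, which is not pluriharmonic. This proves Theorem \ref{ample} for elliptic and Hopf minimal models.

\begin{lm}\label{inoue}
Let $S$ be an Inoue surface and $b\neq0$. Let $T$ be a positive $dd^c$-closed $L_b$-valued current on $X$. If $b=a_0$, assume that $\int T\wedge\tau=0$. Then
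$$T=T_E+dd^c\varphi+\mu\tau,$$
where $T_E\ge0$ is supported on the exceptional curves and $\varphi$ is a section of $L_b$. One has $\mu=0$ if $b\ne-a_0$. If $b=-a_0$, then $\mu>0$ unless $T=T_E$.
\end{lm}
\pf Let $y^s$ be a section of $L_b$, so $s\ne0$. We have
$$dd^cy^{-s}=s(s+1)y^{-s-2}dy\wedge d^cy.$$
Pairing with $T$, or using the assumption if $s=-1$, gives $T\wedge dy\wedge d^cy=0$. Hence $p_*T=\nu\,i\,dw\wedge d\bar w$, where $\nu\geq0$ is harmonic in the variable $z\in\C$. By Liouville's theorem $\nu$ is independent of $z$. By the density of the translations it depends only on $y$.

So $p_*T=dd^cf(y)$ with $f$ convex and $f(\alpha y)-\alpha^sf(y)$ affine. If $s\ne1$, adding an affine function makes $f$ a section of $L_b$. If $s=1$, we can arrange that $f=\mu y\log y+yP(\log y)$ with $P$ periodic. Then $yf''=\mu+P'+P''$ has mean $\mu$, so $\mu>0$ unless $f''=0$. As $f$ is locally bounded, $p^*p_*T$ has no mass on the exceptional curves. Thus $T_E=T-p^*p_*T\geq0$.
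\qed

For $a=a_0$, Theorem \ref{ample} follows from Lemmas \ref{HB}, \ref{near} and \ref{inoue}. For $a\ne0,a_0$, the sections $\pm y^{-s}$ of $L_{-a}$ are not pluriharmonic, and one of them is psh.

\subsection{Kato surfaces}\label{kato}

Let $S$ be a Kato surface, $n=b_2(S)$, and let $\tilde S$ be its universal cover. We recall three groups of facts from \cite{Dl,Na,DO,Fa}.

\medskip
(K1) There are a sequence $\pi:\hat B\to B$ of $n$ blow-ups above the centre of the unit ball, and an embedding $\sigma:\bar B\to\hat B$, such that $\tilde S$ is a chain of copies $A_m$ $(m\in\Z)$ of $\hat B\setminus\sigma(B)$. The generator $g$ of $\pi_1(S)$ maps $A_m$ to $A_{m+1}$. The map $F=\pi\circ\sigma$ contracts $B$ to $0$. On $Y=\bigcup_{m\ge0}A_m$ there is a holomorphic map $q:Y\to B$, factoring through $\hat B$, with $q\circ g=F\circ q$. It restricts to an isomorphism $Y\setminus E\to B\setminus\{0\}$, where $E=q^{-1}(0)$.

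\medskip
(K2) The union $D$ of the $n$ rational curves of $S$ lifts to a normal crossing divisor $\tilde D=\bigcup_{j\in\Z}D_j$. Its dual graph is a forest with one or two components. One has $gD_j=D_{j+n}$ and $E=\bigcup_{j\ge0}D_j$. The curve $D_j$ is created by blowing up a point $O_j$. Write $i\succ j$ if $O_i$ lies on the strict transform of $D_j$; always $j+1\succ j$. The exceptional classes $e_j$ form a basis of $H_2(\tilde S)$, with
$$e_i\cdot e_j=-\delta_{ij},\qquad D_j=e_j-\sum_{i\succ j}e_i .$$
If $S$ is hyperbolic, $D$ is negative definite and contains all curves of $S$. If $S$ is Enoki, $D$ is a cycle, $\tilde D$ is connected, and the effective divisors of square zero are the multiples of $D$. In both cases $K_S\cdot C\geq0$ for every curve $C$.

\medskip
(K3) In suitable coordinates at $0$, the germ $F$ has one of the forms
$$\text{(E)}\ \ (\lambda w^lz+P(w),\alpha w),\qquad \text{(I)}\ \ (\lambda w^lz+P(w),w^k),$$
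$$\text{(IH)}\ \ (z^{q_{11}}w^{q_{12}},z^{q_{21}}w^{q_{22}}),$$
in the Enoki, intermediate and Inoue--Hirzebruch cases respectively. Here $\lambda\ne0$, $l\ge1$, $P$ is a polynomial with $P(0)=0$, and $0<|\alpha|<1$. In (I), $k\geq2$ is an integer. In (IH), the matrix $Q=(q_{ij})\in GL_2(\Z)$ is non-negative and primitive, with Perron eigenvalue $k>1$.

\medskip
In case (I) put $G=\log|w|$. In case (IH) put $G=\mu_1\log|z|+\mu_2\log|w|$, where $(\mu_1,\mu_2)$ is a positive left eigenvector of $Q$. The relation $G\circ g=kG$ extends $G$ to $\tilde S$. In case (E), $w$ extends to a holomorphic function $\zeta$ with $\zeta\circ g=\alpha\zeta$ and divisor $\tilde D$; we put $G=\log|\zeta|$ and $k=1$. In all cases $dd^cG=\sum m_j[D_j]$ with $m_j>0$ and $m_{j+n}=km_j$. Pairing with $e_i$ gives
\begin{equation}\label{mult}
m_i=\sum_{j:\,i\succ j}m_j .
\end{equation}

Put $u=G$ in case (E), and $u=-\log(-G)$ otherwise. This psh function is smooth on $\Omega=\tilde S\setminus\tilde D$, tends to $-\infty$ along $\tilde D$, and satisfies $u\circ g=u-\kappa$ with $\kappa>0$. For $r>0$ the set $\{\|q\|<r\}$ contains $g^NY$ when $N$ is large. This gives two properties.

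\medskip
(U1) For a compact interval $I$ and $r<1$, the set $\{u\in I,\ \|q\|\le r\}$ is compact in $\Omega$.

(U2) If $\tilde U$ is the preimage of a neighbourhood of $D$ and $r>0$, then $u$ is bounded below outside $\tilde U\cup\{\|q\|<r\}$.

\medskip
Fix $a\neq0$, and write $L=L_a$ and $c=e^{a(g)}\ne1$. In all three cases, $a\in\Lambda(X)$ means $kc<1$. A {\it $c$-sequence} is a real sequence with $t_{j+n}=ct_j$. A class $\beta\in H_a(S)$ has the $c$-sequence $t_j(\beta)=\int_{e_j}\beta$. As $H^1(\tilde S,\R)=0$, this sequence determines the de Rham class of $\beta$ in $H^2(S,L)$. The degree of $\beta$ on $D_j$ is
$$f_j=t_j-\sum_{i\succ j}t_i .$$

Every $c$-sequence $t$ occurs. For $0\le j<n$, give the bundle of the $j$-th total exceptional divisor of $\hat B$ a metric which is flat near $\sigma(\bar B)$, and for which the canonical section $s_j$ has norm $1$ near $\partial\hat B$. Pull $v_j=\log|s_j|$ back to $Y$, extend it by $0$, and put $v_{j+n}=v_j\circ g^{-1}$ to define $v_j$ for all $j\in\Z$. The smooth part $\vartheta_j$ of $dd^cv_j$ is compactly supported in one of the $A_m$, and $\int_{e_i}\vartheta_j=\delta_{ij}$. So $\theta_t=\sum_{j\in\Z}t_j\vartheta_j$ is a closed $L$-valued $(1,1)$-form with sequence $t$. If all $t_j\ge0$, the locally finite sum $v=\sum_{j\ge0}t_jv_j$ satisfies
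\begin{equation}\label{v}
\theta_t=dd^cv\ \text{ on }Y\setminus E,\qquad v\le t_0\log\|q\|+O(1)\ \text{ locally on }Y.
\end{equation}

\begin{lm}\label{seq}
\begin{enumerate}
\item If $kc<1$, the map $t\mapsto f$ is a bijection on $c$-sequences, and $f\ge0$ implies $t\ge0$.
\item Suppose that $f\ge0$ and $t\ge0$. Then either $t=0$, or all $t_j>0$ and $kc\le1$.
\end{enumerate}
\end{lm}
\pf 1. Let $p_{ij}$ be the number of chains $i\succ\dots\succ j$, with $p_{jj}=1$. By (\ref{mult}) and induction, $p_{ij}\le m_i/m_j$. So $t_j=\sum_{i\ge j}p_{ij}f_i$ converges, and it is a preimage of $f$. A surjective endomorphism of a finite dimensional space is bijective.

2. We have $t_j\ge t_{j+1}$, so if one term vanishes, all do. Put
$$W_r=\sum_{j<r\le i,\ i\succ j}m_jt_i .$$
By (\ref{mult}), $W_r\ge m_rt_r$ and $W_r-W_{r+1}=m_rf_r\ge0$. Since $W_{r+n}=kcW_r$, the inequality $t_r>0$ forces $kc\le1$.
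\qed

The next proposition extends positivity from a neighbourhood of $D$ to all of $S$.

\begin{pr}\label{ext}
Let $c<1$, let $t$ be a $c$-sequence with all $t_j>0$, and put $\theta=\theta_t$. Let $\varphi_0$ be a $\theta$-psh section of $L$ on a neighbourhood $U$ of $D$, finite and continuous outside finitely many points of $D$.
\begin{enumerate}
\item Let $\Sigma\subset\Omega$ be a finite set meeting each $g$-orbit at most once. There are $\theta$-psh sections $\varphi$ on $S$ with arbitrarily large Lelong numbers on $\Sigma$, such that $\varphi-\varphi_0$ is psh near $D$.
\item If $\varphi_0$ is smooth and $\theta+dd^c\varphi_0>0$, then $[\theta]$ contains a K\"ahler form.
\end{enumerate}
\end{pr}
\pf {\it Step 1: gluing on the ball.} Fix $r_2<1$ such that $\varphi_0$ is continuous at the points of the compact set $\tilde D\cap\{\|q\|=r_2\}$. Put $\rho_0=\frac{t_0}2\log\|\cdot\|+C$ on $B$, with $C$ chosen so that
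$$v+\varphi_0>\rho_0\circ q+1\quad\text{on }\tilde D\cap\{\|q\|=r_2\}.$$
Only finitely many $D_j$ with $j<0$ meet $Y$. So (\ref{v}) gives $v+\varphi_0\le t_0\log\|q\|+O(1)$ on $\tilde D\cap\{0<\|q\|\le r_2\}$. Hence, for some $r_1<r_2$,
$$v+\varphi_0<\rho_0\circ q-1\quad\text{on }\tilde D\cap\{\|q\|=r_1\}.$$
Choose $R$ so large that these inequalities hold on the parts of the two spheres where $u<-R$. By (U2) we may also assume that $\{u<-R\}\subset\tilde U\cup\{\|q\|<r_1\}$.

Let $\rho$ be psh on $B$ with $|\rho-\rho_0|<1$ on both spheres. Then
$$\varphi_1=\begin{cases}
\rho\circ q-v&\text{where }\|q\|\le r_1,\\
\max(\rho\circ q-v,\varphi_0)&\text{where }r_1\le\|q\|\le r_2,\\
\varphi_0&\text{elsewhere}
\end{cases}$$
is $\theta$-psh on $\Omega\cap\{u<-R\}$.

{\it Step 2: the choice of $\rho$.} Take $I=(b-\varepsilon,b+\kappa+\varepsilon)$ with $0<\varepsilon<\kappa/2$ and $\bar I\subset(-\infty,-R)$. For the second statement take $\rho=\frac{t_0}4\log(\|\cdot\|^2+\varepsilon')+C$ with $\varepsilon'>0$ small.

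For the first statement we may assume that $\Sigma\ne\emptyset$. Choose $b$ and $\varepsilon$ so that each $x\in\Sigma$ has a translate $x'=g^{N(x)}x$ with $b+\varepsilon<u(x')<b+\kappa-\varepsilon$. Decreasing $b$ by a large multiple of $\kappa$ makes all $N(x)$ large and all $q(x')$ close to $0$. We can then take
$$\rho=\frac{t_0}{2|\Sigma|}\sum_{x\in\Sigma}\log\|\cdot-q(x')\|+C.$$

{\it Step 3: gluing along the levels of $u$.} The sets $\Omega_m=\{u\in I-m\kappa\}=g^m\Omega_0$ cover $\Omega$, and only consecutive ones meet. By (U1), $\varphi_1=\varphi_0$ on $\Omega_0$ outside a compact subset $K$ of $\Omega$. The poles $x'$ avoid the closures of the overlaps. Since $\varphi_0\circ g=c\varphi_0$, the difference $\varphi_1-c\,\varphi_1\circ g^{-1}$ is therefore bounded on $\Omega_0\cap\Omega_1$.

Let $\chi\ge0$ be smooth, compactly supported in $I$, and equal to a large constant on $[b,b+\kappa]$. Define $s>0$ by $e^{-s\kappa}=c$. Choose $M$ so that $x\mapsto\chi(x)+Me^{sx}$ is convex and increasing on $I$. Then
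$$\psi_m=c^m\big(\varphi_1+\chi(u)\big)\circ g^{-m}+Me^{su}$$
is $\theta$-psh on $\Omega_m$. If the constant is large enough, $\psi_m$ is smaller than $\psi_{m-1}$ or $\psi_{m+1}$ near the boundary of $\Omega_m$ in $\Omega$. Hence $\varphi=\max_m\psi_m$ is $\theta$-psh on $\Omega$, and $\varphi\circ g=c\varphi$.

Away from the orbit of $K$, and so near $\tilde D$,
$$\varphi-\varphi_0=\max_m\big(c^m\chi(u+m\kappa)+Me^{su}\big).$$
This function is psh, non-negative and $O(e^{su})$. It extends by $0$ to a continuous psh function across $\tilde D$. Thus $\varphi$ is $\theta$-psh on $S$.

In the first case the Lelong number at $x$ is $c^{-N(x)}t_0/(2|\Sigma|)$, which is as large as we wish. In the second case $\varphi$ is continuous and strictly $\theta$-psh, and Richberg's regularization \cite[I.5.E]{De} makes it smooth. That procedure takes regularized maxima of local smoothings, so it is compatible with the positive constant transition functions of $L$.
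\qed

\begin{pr}\label{supp}
If $kc<1$, then $S$ has an $L$-valued K\"ahler form, and every positive $dd^c$-closed $L^{-1}$-valued current $T$ on $S$ is supported on $D$.
\end{pr}
\pf By Lemma \ref{seq} there is a $c$-sequence with all $f_j>0$ and all $t_j>0$. Lemma \ref{near} and Proposition \ref{ext} give a K\"ahler form $\omega=\theta_t+dd^c\varphi$. The potential $\psi=v+\varphi$ is psh on $B\setminus\{0\}$, so it extends to $B$. By (\ref{v}) it tends to $-\infty$ along a line through $0$. Hence $\psi(0)=-\infty$, and $\psi\to-\infty$ at $0$.

Let $\chi$ be a cut-off function on $B$, equal to $1$ near the closed ball of radius $r$. Pull it back by $q$ and extend it by zero to $\tilde S$. Both $dd^c\chi$ and $\chi\circ g-\chi$ have compact support. Therefore
$$\langle T,dd^c\chi\rangle=\langle T,dd^c(\chi\circ g)\rangle=c\,\langle T,dd^c\chi\rangle,$$
and this number is zero.

Let $\lambda_R$ be smooth, convex and non-decreasing, equal to $-R$ on $(-\infty,-R-1]$ and to the identity on $[-R+1,\infty)$. The function $\chi\cdot(\lambda_R(\psi)+R)$ has compact support in $Y\setminus E$. It follows that $\langle T,dd^c(\chi\lambda_R(\psi))\rangle=0$. For large $R$ this yields
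$$\int_{\{\|q\|<r,\ \psi>1-R\}}T\wedge\omega\ \le\ -\int_{\{\|q\|\ge r\}}T\wedge dd^c(\chi\psi).$$
So $T\wedge\omega$ has finite mass on $\{0<\|q\|<r\}$. This measure is $g$-invariant, and the set contains $A_m\setminus\tilde D$ for all large $m$. Hence $T\wedge\omega=0$ on $\Omega$.
\qed

\noindent{\bf End of the proof of Theorem \ref{ample}:} Let $S$ be a Kato surface. If $kc<1$, apply Proposition \ref{supp} to $p_*T$. It shows that every current $T$ in Lemma \ref{HB} is supported on the rational curves of $X$, and Lemma \ref{near} concludes. If $c>1$, the bundle $L^{-1}$ has the psh section $e^{su}$, where $e^{s\kappa}=c$. If $1/k\le c<1$, it has the psh section $-(-G)^s$, where $k^s=1/c$ and $0<s\le1$. Neither is pluriharmonic.
\qed

\section{Twisted effectiveness and pseudo-effectiveness}

Let $\cP_a\subset H_a$ be the cone of classes of closed positive $L_a$-valued currents. Let $\cE_a\subset\cP_a$ be the convex cone generated by the irreducible curves on whose normalization $L_a$ is trivial. Put
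$$\Nef_a=\{\beta\in H_a\mid\beta\cdot C\ge0\text{ for every rational curve }C\subset X\}.$$
If $S$ is a Kato surface, write $t_j(\beta)=t_j(p_*\beta)$.

\begin{thry}\label{psef}
For $a\neq0$ one has $\cP_a=\cE_a+\cN_a$, where $\cN_a$ is as follows.
\begin{enumerate}
\item If $S$ is elliptic, Hopf or Enoki, $\cN_a=\Nef_a$ for $a\in\Lambda(X)$, and $\cN_a=\{0\}$ otherwise.
\item If $S$ is an Inoue surface,
$$\cN_{a_0}=\{0\}\cup\{\beta\in\Nef_{a_0}\mid\beta\cdot\tau>0\},\qquad\cN_{-a_0}=\R_{\ge0}[\tau],$$
and $\cN_a=\{0\}$ otherwise.
\item If $S$ is a hyperbolic Kato surface,
$$\cN_a=\{0\}\cup\{\beta\in\Nef_a\mid t_j(\beta)>0\text{ for all }j\}.$$
This is $\{0\}$ for $c>1/k$. For $c<1/k$ its non-zero elements are the $\beta\in\Nef_a$ with $p_*\beta\ne0$.
\end{enumerate}
\end{thry}

We need three lemmas. In all of them $S$ is a Kato surface and $c\ne1$.

\begin{lm}\label{ker}
Let $\beta\in H_a(S)$ have $t(\beta)=0$. Then $\beta$ is pseudo-effective. Moreover, $\beta=0$ unless $S$ is Enoki and $c<1$.
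\end{lm}
\pf The space $H_a(S)$ is the first cohomology of the sheaf of pluriharmonic sections of $L$. Its de Rham trivial classes form the image of $H^1(\cO(L))$ under the real part map. We have $\chi(\cO(L))=0$. Also $h^2(\cO(L))=0$, since an effective divisor $Z$ in $|K_S\otimes L^{-1}|$ would have $K_S\cdot Z=-n<0$. So $h^1=h^0$. A non-trivial flat bundle on $S$ is holomorphically non-trivial. Thus, by (K2), $h^0=0$ unless $S$ is Enoki and $c=\alpha^m$ with $m\ge1$, in which case $h^0=1$.

In that case $H^1(\cO(L))$ is spanned by the cocycle $g\mapsto\zeta^m$. Indeed, a holomorphic function $f$ on $\tilde S$ is constant on $\tilde D$, so repeated division by $\zeta$ expands it in powers of $\zeta$ to any order. The coefficient of $\zeta^m$ in $f\circ g-cf$ is zero, so the cocycle is not a coboundary. Hence, for some $\mu\in\C$ and every $M$, the class $\beta$ is represented by
$$dd^c\big(\Re(\mu\zeta^m)\log|\zeta|+M|\zeta|^m\big).$$
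This current is positive for $M\ge2|\mu|/m$.
\qed

\begin{lm}\label{liou}
Let $\varphi\not\equiv-\infty$ be a psh section of $L$ on $S$. If $S$ is hyperbolic, $\varphi$ is locally bounded on $\Omega$. If $S$ is Enoki and $c>1$, then $\varphi=0$.
\end{lm}
\pf The section induces a psh function on $B$ with $\varphi\circ F=c\varphi$. In the coordinates of (K3), this relation extends $\varphi$ to the basin of attraction of $0$.

In cases (E) and (I) the basin contains $\C\times\{|w|<1\}$. The first component of $F^N$ is $\lambda_Nw^{l_N}z+P_N(w)$, with $l_N\ge N$ and $P_N$ a polynomial. Fix $r<1$. Then $F^N$ maps $\{|w|\le r,\ |zw^N|\le r^N\}$ into a compact subset of the basin, so $\varphi$ is bounded above on this set. For $|\xi|\le r^N$, the function $w\mapsto\varphi(\xi w^{-N},w)$ therefore extends subharmonically across $0$. It is bounded by the maximum of $\varphi$ on $\{|z|\le1,\ |w|=r\}$. Letting $N\to\infty$, we see that $\varphi$ is bounded above on each line $\C\times\{w\}$ with $0<|w|<r$. So it depends only on $w$.

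In case (I), $\varphi(w^k)=c\varphi(w)$. Thus $\varphi$ is invariant under a dense group of rotations, hence radial, hence locally bounded for $w\ne0$. In case (E) with $c>1$, the identity $\varphi(w)=c^{-N}\varphi(\alpha^Nw)$ shows that $\varphi\le0$ on $\C$. So $\varphi$ is constant, and the constant is $0$.

In case (IH), let $\Phi(x)$ be the maximum of $\varphi$ on the torus $(\log|z|,\log|w|)=x$. This function is convex on $\Pi=\{\mu_1x_1+\mu_2x_2<0\}$ and satisfies $\Phi\circ Q=c\Phi$. It is bounded above on a translate of the negative quadrant. Every ray $x+\R_{\ge0}y$ with $x,y\in\Pi$ is sent into that translate by a power of $Q$. So $\Phi$ is non-increasing along all these rays. By continuity it is constant in the direction $(y_1,y_2)$ of $\partial\Pi$.

Thus $\varphi$ is bounded above, hence constant, on the entire curves $\xi\mapsto(ze^{y_1\xi},we^{y_2\xi})$. Since $y_1/y_2$ is irrational, $\varphi$ is invariant under the compact torus. It therefore equals the continuous function $\Phi$.
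\qed

\begin{lm}\label{semi}
Put $D_X=p^{-1}(D)$ and let $\beta\in\Nef_a$. Suppose that the components of $D_X$ on which $\beta$ vanishes form a negative definite configuration. Then there are a smooth representative $\theta'$ of $\beta$ and a continuous section $\eta$ of $L$ with $\theta'+dd^c\eta\ge0$ near $D_X$.
\end{lm}
\pf Call these components null. Choose a real divisor $Z$ with support $D_X$ and coefficients in $(0,1)$, such that $Z\cdot C<0$ for every null $C$. Let $\eta$ be a smooth positive section of $L$ times a Hermitian norm $|s_Z|$. Then $dd^c\log\eta=[Z]+\Theta$, where $\Theta$ is a smooth form on $X$ with degrees $-Z\cdot C$. By Lemma \ref{near} we can choose the norm so that $\Theta>0$ on a neighbourhood $V$ of the null curves and of all nodes of $D_X$.

On each component $C$ choose a form $\omega_C\geq0$ of degree $\beta\cdot C$, vanishing near the nodes and positive outside $V$. We claim that $\theta'$ can be chosen zero near the nodes, with $\theta'|_C=\omega_C$.

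First cut off local potentials to make $\theta'$ zero near the nodes. On the universal cover, solve $\theta'|_C+dd^cf_C=\omega_C$ equivariantly. The dual graph is a forest, so there are constants $k_C$ for which the functions $f_C+k_C$ agree at the nodes. The difference $k_{gC}-ck_C$ is constant on each connected component. Since $g$ permutes finitely many components and $0<c\ne1$, the operator $g^*-c$ is invertible on such functions. So the $k_C$ can be made equivariant. Extend the resulting section as in Lemma \ref{near}, with $\mu=0$. The extension is pluriharmonic near the nodes, which proves the claim.

Outside $D_X$ we have
$$\theta'+dd^c\eta=\theta'+\eta\Theta+\eta\,d\log\eta\wedge d^c\log\eta .$$
This is non-negative near the nodes. Near a smooth point, write $C=\{w=0\}$ and use the coframe $dz,\ \partial\log\eta$. In this coframe $dw$ has coefficients $O(|w|)$. Hence
$$\theta'+\eta\Theta=\omega_C+\eta\,\Theta|_C+O(|w|).$$
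By construction, $\omega_C+\eta\,\Theta|_C\ge\varepsilon\eta\,i\,dz\wedge d\bar z$ for some $\varepsilon>0$ and small $w$. The coefficients of $Z$ are less than $1$, so $|w|=o(\eta)$ and the error is absorbed. As $\eta$ is continuous, the inequality extends across $D_X$.
\qed

\noindent{\bf Proof of Theorem \ref{psef}:}

{\it Elliptic and Hopf surfaces.} Suppose $\delta(a)>0$. For any $\beta$, the class $\beta-MN_0$ is K\"ahler for large $M$, by Theorem \ref{ample}. So $H_a=\cP_a=\cE_a+\Nef_a$. If $\delta(a)<0$, Lemma \ref{pot} for $-a$ shows that every closed positive $L_a$-valued current is supported on the exceptional curves. It is then an effective divisor.

Suppose $\delta(a)=0$, and write $a=[d\xi]$. Then $\partial\xi$ is a non-zero holomorphic form, so $S$ is elliptic. The fibres are homologically trivial, so $d\xi$ vanishes on them. For a closed positive $T$, pairing with $dd^ce^{-\xi}$ gives $T\wedge d\xi\wedge d^c\xi=0$. Outside finitely many fibres, $T$ is therefore an integral of fibres against a positive measure. On the remaining fibres it is an effective divisor. In finite dimension, the integral of a function with values in a convex cone lies in that cone. So $[T]\in\cE_a$.

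{\it Inoue surfaces.} For $a\ne a_0$ apply Lemma \ref{inoue}. For $a=a_0$, a pseudo-effective class has $\beta\cdot\tau\ge0$, and in case of equality it lies in $\cE_a$ by the same lemma. Any class with $\beta\cdot\tau>0$ is the sum of $MN_0$ and a K\"ahler class for large $M$, by Theorem \ref{ample}.

{\it Kato surfaces.} Let $\beta\in\Nef_a$. Then $\beta=p^*p_*\beta-[N]$ with $N$ effective and exceptional. Also $p_*\beta$ has degrees $f_j=\beta\cdot p^*D_j\ge0$. If $t(\beta)=0$, then $\beta$ vanishes on all components of $D_X$, so $N$ is disjoint from $D_X$. The last assertions of item 3 follow from Lemmas \ref{seq} and \ref{ker}.

We first show that $\cP_a\subset\cE_a+\cN_a$. Subtracting an effective divisor, we may consider a closed positive $T$ with no mass on the rational curves. Such a current has non-negative degree on each of them, so $\beta=[T]\in\Nef_a$. This suffices if $S$ is Enoki and $c<1$.

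In the other cases, note that $t_j(\beta)\ge0$: it is the Lelong number at $O_j$ of the push-forward of $T$ under the contraction of $\bigcup_{i\ge j}D_i$. By Lemma \ref{seq}, either $S$ is hyperbolic and $\beta\in\cN_a$, or $t(\beta)=0$. In the second case $p_*T=dd^c\varphi$ by Lemma \ref{ker}, and $\varphi$ is locally bounded on $\Omega$ by Lemma \ref{liou}. Now $p^*p_*T=T+[N]$, with $N$ disjoint from $D_X$. A current with locally bounded potentials has no mass on curves. So $N=0$ and $\beta=0$.

It remains to prove that $\cN_a\subset\cP_a$. Let $\beta\in\Nef_a$ have all $t_j>0$. Then $c<1$ by Lemma \ref{seq}. By Lemma \ref{ker} we may assume that $p_*\beta=[\theta_t]$.

Lemma \ref{semi} applies to $\beta$. This is clear if $S$ is hyperbolic. If $S$ is Enoki, then $f\ne0$ by Lemma \ref{seq}, so some component of $D_X$ is not null. Proper subconfigurations of the connected semi-definite curve $D_X$ are negative definite.

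Write $p^*\theta_t+dd^c\psi=\theta'+[N]$. Then $\varphi_0=\psi+\eta$ descends to a $\theta_t$-psh section near $D$, continuous outside the blown-up points. Apply Proposition \ref{ext}, with $\Sigma$ a set of lifts of the blown-up points outside $D$. We get $p^*(\theta_t+dd^c\varphi)\ge[N]$. This holds near $D_X$ because $\varphi-\varphi_0$ is psh there, and over $\Sigma$ because the Lelong numbers are large. The difference is a positive current in $\beta$.

Finally, let $S$ be Enoki, $c<1$ and $\beta\in\Nef_a$. By Lemma \ref{seq} only the case $t(\beta)=0$ is left. By Lemma \ref{ker} it suffices to show that $-[N]$ is pseudo-effective. For $\zeta_0\ne0$, let $f_0$ be a cut-off of $\log|\zeta-\zeta_0|$ with compact support in $\C^*$. For $|\alpha|^s=c$ and large $M$, the function
$$\sum_{m\in\Z}c^{-m}f_0(\alpha^m\zeta)+M|\zeta|^s$$
is subharmonic on $\C^*$ and bounded above near $0$. It gives a psh section of $L$ with positive Lelong numbers along $\{\zeta=\zeta_0\}$. Since $N$ lies over points outside $D$, a positive combination of such sections has $dd^c\ge[N]$ on $X$.
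\qed

\begin{re}
Unlike $\cP_0$, the cone $\cP_a$ need not be closed. Let $S$ be a hyperbolic Kato surface and $c<1/k$. Blow up a point outside $D$, and let $C$ be the exceptional curve. If $\omega$ is an $L$-valued K\"ahler form on $S$, then $\varepsilon p^*[\omega]-[C]$ is a K\"ahler class for every $\varepsilon>0$, by Theorem \ref{ample}. The limit $-[C]$ is not pseudo-effective, by Lemma \ref{liou}.
\end{re}

\section{Applications}

\subsection{The Lee classes of a non-K\"ahlerian surface}

A closed real $L_a$-valued $2$-form is called {\it taming} if its $(1,1)$-part is positive definite. For Inoue minimal models the Lee classes are known \cite{Be,AD1}. The following result covers all other cases.

\begin{co}\label{lee}
Suppose that $S$ is not an Inoue surface. The following are equivalent:
\begin{enumerate}
\item $a\in\Lambda(X)$;
\item $X$ has an lcK metric with Lee class $-a$;
\item $X$ has a taming $L_a$-valued form.
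\end{enumerate}
If $S$ is a Kato surface and $a\in\Lambda(X)$, a class in $H^2(X,L_a)$ contains a K\"ahler form if and only if it is positive on all rational curves. In particular, every taming form is cohomologous to a K\"ahler form.
\end{co}
\pf Let $a\in\Lambda(X)$. Lemma \ref{pot} or Proposition \ref{supp} gives an $L_a$-valued K\"ahler form $\omega$ on $S$. By Theorem \ref{ample}, $p^*[\omega]-\varepsilon[N_0]$ is K\"ahler for small $\varepsilon>0$. So 1 implies 2, which clearly implies 3.

A taming form has $a\ne0$, because $X$ carries a non-zero exact positive current. Its $(1,1)$-part is $dd^c$-closed, so $a\in\Lambda(X)$ by Theorem \ref{ample}.

For the last assertions, every class of $H^2(X,L_a)$ is represented by $p^*\theta_t$ plus an exceptional divisor. It therefore lifts to $H_a$, and Theorem \ref{ample} applies.
\qed

Thus the K\"ahler forms on $\tilde S$ with $g^*\omega=c\,\omega$ have exactly the multipliers $0<c<1/k$, where $k=1$ for Enoki surfaces. The last sentence of the corollary answers \cite[Question 4.1]{ABD}.

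\subsection{Bi-Hermitian structures on class VII surfaces}

A bi-Hermitian structure on $(X,J)$ consists of a conformal class and a second complex structure $J_-\not\equiv\pm J$ with the same orientation, such that both complex structures are orthogonal. The commutator $[J,J_-]$ defines a non-zero holomorphic section of $K_X^{-1}\otimes L_{-a}$ for some $a$. We say that the structure has {\it type $a$} if, in addition, $J_-(x)\ne J(x)$ for all $x$. Two results of \cite{ABD} are needed.

\begin{itemize}
\item A structure of type $a$ yields a taming $L_a$-valued form (Proposition 2.4 there).
\item A class VII surface with $H^0(K_X^{-1}\otimes L_{-a})\ne0$ and an $L_a$-valued K\"ahler form has a structure of type $a$ (Theorem 1.1 and Proposition 2.3 there).
\end{itemize}

The conjecture of \cite{ABD} is the converse of the second result.

\begin{co}\label{bih}
A class VII surface has a bi-Hermitian structure of type $a$ if and only if $a\in\Lambda(X)$ and $H^0(K_X^{-1}\otimes L_{-a})\neq0$. In that case it has an $L_a$-valued K\"ahler form.
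\end{co}
\pf As above, a taming form forces $a\in\Lambda(X)$. If $S$ is an Inoue surface, $K_X$ has positive Gauduchon degree \cite[Remark 4.2]{Te2}. So does $L_{a_0}$, since $-\log y$ is psh. Hence $H^0(K_X^{-1}\otimes L_{-a_0})=0$, and neither condition can hold. In the other cases combine Corollary \ref{lee} with the two results quoted.
\qed

\begin{co}
Let $S$ be an intermediate Kato surface with germ $(\lambda w^lz+P(w),w^k)$, where $k-1$ divides $l$. Then $S$ has a bi-Hermitian structure with $J_-\ne J$ everywhere if and only if $\lambda$ is real and $0<\lambda<k^{-2}$.
\end{co}
\pf Put $m=l/(k-1)$ and $\varpi=w^{-m-1}dz\wedge dw$. Then $F^*\varpi=k\lambda\,\varpi$. So $\varpi^{-1}$ defines a meromorphic section of $K_S^{-1}$, twisted by the flat bundle with multiplier $(k\lambda)^{-1}$. Its divisor is supported on $D$ and has degree $-K_S\cdot C\le0$ on each component $C$. Since $D$ is negative definite, this divisor is effective.

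There is no non-zero homologically trivial divisor on $S$, so no other flat twist of $K_S^{-1}$ has a section. Hence $H^0(K_S^{-1}\otimes L_{-a})\ne0$ exactly when $c=k\lambda$. By Corollary \ref{bih} the condition is $0<k\lambda<1/k$.
\qed

An obstruction of this kind was found in \cite{AD2}; the existence statement is the new part. For example, the germs $(\lambda wz+w,w^2)$ with $0<\lambda<1/4$ define bi-Hermitian intermediate surfaces with $b_2=2$.

\begin{thebibliography}{BHPV}
\small
\bibitem[ABD]{ABD} V. Apostolov, M. Bailey, G. Dloussky, {\it From locally conformally K\"ahler to bi-Hermitian structures on non-K\"ahler complex surfaces}, Math. Res. Lett. 22 (2015); arXiv:1307.3660.
\bibitem[AD1]{AD1} V. Apostolov, G. Dloussky, {\it On the Lee classes of locally conformally symplectic complex surfaces}, arXiv:1611.00074.
\bibitem[AD2]{AD2} V. Apostolov, G. Dloussky, {\it Twisted differentials and Lee classes of locally conformally symplectic complex surfaces}, arXiv:2204.02122.
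\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, Springer, 2004.
\bibitem[Be]{Be} F. Belgun, {\it On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. 317 (2000).
\bibitem[Br]{Br} M. Brunella, {\it Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. 202 (2011).
\bibitem[Bu]{Bu} N. Buchdahl, {\it A Nakai--Moishezon criterion for non-K\"ahler surfaces}, Ann. Inst. Fourier 50 (2000).
\bibitem[CT]{CT} I. Chiose, M. Toma, {\it Positive currents on non-k\"ahlerian surfaces}, arXiv:2006.09967.
\bibitem[De]{De} J.-P. Demailly, {\it Complex analytic and differential geometry}, online book.
\bibitem[Dl]{Dl} G. Dloussky, {\it Structure des surfaces de Kato}, M\'em. Soc. Math. France 14 (1984).
\bibitem[DO]{DO} G. Dloussky, K. Oeljeklaus, {\it Vector fields and foliations on compact surfaces of class VII$_0$}, Ann. Inst. Fourier 49 (1999).
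\bibitem[Fa]{Fa} C. Favre, {\it Classification of 2-dimensional contracting rigid germs and Kato surfaces I}, J. Math. Pures Appl. 79 (2000).
\bibitem[GO]{GO} P. Gauduchon, L. Ornea, {\it Locally conformally K\"ahler metrics on Hopf surfaces}, Ann. Inst. Fourier 48 (1998).
\bibitem[HL]{HL} R. Harvey, H. B. Lawson, {\it An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983).
\bibitem[In]{In} M. Inoue, {\it On surfaces of class VII$_0$}, Invent. Math. 24 (1974).
\bibitem[Li]{Li} X. Li, {\it On classification of class VII surfaces}, arXiv:2612.13323.
\bibitem[LYZ]{LYZ} J. Li, S.-T. Yau, F. Zheng, {\it On projectively flat Hermitian manifolds}, Comm. Anal. Geom. 2 (1994).
\bibitem[Na]{Na} I. Nakamura, {\it On surfaces of class VII$_0$ with curves}, Invent. Math. 78 (1984).
\bibitem[OA]{OA} OpenAI, {\it Global spherical shells on minimal surfaces of class VII}, preprint, 2026, github.com/openai/math.
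\bibitem[OV]{OV} L. Ornea, M. Verbitsky, {\it Morse--Novikov cohomology of locally conformally K\"ahler manifolds}, arXiv:0712.0107.
\bibitem[Po]{Po} M. Pontecorvo, {\it Bi-Hermitian and locally conformally K\"ahler surfaces}, arXiv:2501.06068.
\bibitem[Te1]{Te1} A. Teleman, {\it Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces}, Internat. J. Math. 5 (1994).
\bibitem[Te2]{Te2} A. Teleman, {\it The pseudo-effective cone of a non-K\"ahlerian surface and applications}, Math. Ann. 335 (2006); arXiv:0704.2948.
\bibitem[To]{To} M. Toma, {\it On the K\"ahler rank of compact complex surfaces}, arXiv:0704.1195.
\bibitem[Ts]{Ts} K. Tsukada, {\it Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. 93 (1994).
\end{thebibliography}
\end{document}
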